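\documentclass[twoside,centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cyl}{\operatorname{Cyl}}
\newcommand\ca{\mathcal{A}}
\newcommand\cd{\mathcal{D}}
\newcommand\ci{\mathcal{I}}
\newcommand\cj{\mathcal{J}}
\newcommand\cm{\mathcal{M}}
\newcommand\cs{\mathcal{S}}
\newcommand\cw{\mathcal{W}}

\begin{document}

\title[The accessibility rank of weak equivalences: a short proof]{A short proof of the accessibility estimate for weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raptis and Rosick\'y gave conditions under which the weak equivalences of a $\kappa$-combinatorial model category form a $\kappa$-accessible category. We give a short proof of their theorem which avoids the fat small object argument. We also show that their hypothesis on cylinder objects is redundant.
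\end{abstract}

\maketitle

\section{Introduction}

The weak equivalences of a $\kappa$-combinatorial model category always form an accessible category, but the general proofs of this fact pass to a cardinal larger than $\kappa$. Raptis and Rosick\'y \cite[Theorem 4.2]{RR} found conditions under which $\kappa$ itself suffices. The aim of this note is to give a short and self-contained proof of their result.

\begin{maintheorem}[see Theorem \ref{main}]
Let $\cm$ be a $\kappa$-combinatorial model category with the following properties.
\begin{itemize}
\item[(i)] For some set $\ca$ of $\kappa$-presentable cofibrant objects, each object of $\cm$ is the colimit of a $\kappa$-filtered diagram with values in $\ca$.
\item[(ii)] Each member of $\ca$ admits a $\kappa$-presentable cylinder object.
\item[(iii)] Whenever a cofibration between cofibrant objects is written as a composite $qi$, the morphism $i$ is a formal cofibration.
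\end{itemize}
Then the weak equivalences span a $\kappa$-accessible full subcategory $\cw$ of $\cm^{\to}$.
\end{maintheorem}

Formal cofibrations are recalled in Section 4. The substance of the theorem is a factorization property: any square from a morphism between $\kappa$-presentable objects to a weak equivalence passes through a weak equivalence between $\kappa$-presentable objects.

The proof in \cite{RR} rests on the fat small object argument of Makkai, Rosick\'y and Vok\v{r}\'inek \cite[4.11, 5.1]{MRV}. That argument rearranges a cell complex, by transfinite recursion, into a $\kappa$-directed good colimit, and then deals with retracts by means of \cite[2.3.11]{MP}. In \cite{RR} it is applied to an auxiliary class of cofibrations in $\cm^{\to}$, in order to approximate trivial cofibrations by $\kappa$-presentable ones. Barnea and Schlank \cite{BS} proved related results for $\kappa=\aleph_0$, under different hypotheses, by constructing model structures on ind-categories.

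We replace this machinery by one observation. Trivial cofibrations are not closed under colimits, but they become so when each is equipped with a splitting of its functorial factorization. The $\kappa$-presentable split trivial cofibrations over a morphism $f$ therefore form a category with $\kappa$-small colimits. Such a category is $\kappa$-filtered, and its colimit turns out to be the left half of a (trivial cofibration, fibration)-factorization of $f$. This is proved in Section 3, in the same way for all $\kappa$. The only transfinite construction in the paper is the ordinary small object argument.

The ingredients have the following origins. Morphisms with a splitting are the coalgebras for the copointed endofunctor of a functorial factorization. These and their colimits are familiar from the theory of algebraic weak factorization systems \cite{GT,G,BG}; see also \cite{At} for the relation to cell complexes and \cite{CR} for coalgebras in combinatorial model categories. The idea of taking the colimit of all small approximations, and solving a lifting problem by attaching one more cell, appears in \cite[Section 3]{MRV}. It is carried out there with presented finite cell complexes, for $\kappa=\aleph_0$ and when cofibrations are regular monomorphisms. Our contribution is to run it with splittings in place of cell structures. The passage from trivial cofibrations to weak equivalences in Section 4, by a mapping cylinder and a pushout, is a shortened form of the one in \cite{RR}.

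Section 5 is not needed for the proof of the theorem. It treats simplicial sets, and shows that (ii) can be omitted. In particular, the conclusion holds for every $\kappa$-combinatorial Cisinski model category.

\section{Background material and preliminaries}

Throughout, $\kappa$ is a regular cardinal and $\cm$ is a $\kappa$-combinatorial model category. Thus $\cm$ is locally $\kappa$-presentable, and it has sets $\ci$ of generating cofibrations and $\cj$ of generating trivial cofibrations whose domains and codomains are $\kappa$-presentable. For brevity, we call an object \emph{compact} if it is $\kappa$-presentable, and a morphism \emph{compact} if its domain and codomain are. A morphism $a\to a'$ in $\cm^{\to}$ is written as a pair $(x,y)$ with $a'x=ya$.

We use the following basic facts; see \cite[Chapter 1]{AR}. The full subcategory $\cm_\kappa$ of compact objects is essentially small and closed under $\kappa$-small colimits. Each object $X$ is the colimit of its canonical diagram, which is indexed by the $\kappa$-filtered category $(\cm_\kappa\downarrow X)$. The category $\cm^{\to}$ is again locally $\kappa$-presentable, and its $\kappa$-presentable objects are the compact morphisms.

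\begin{lemma}\label{criterion}
Suppose that $\cw$ is closed under $\kappa$-filtered colimits in $\cm^{\to}$, and that every morphism $g\to f$ with $g$ compact and $f\in\cw$ factors through a compact weak equivalence. Then $\cw$ is $\kappa$-accessible.
\end{lemma}

\begin{proof}
The compact weak equivalences are $\kappa$-presentable in $\cw$ and form a set up to isomorphism. For $f\in\cw$, those lying over $f$ form a full subcategory of the $\kappa$-filtered category $(\cm_\kappa^{\to}\downarrow f)$, and every object maps to an object of this subcategory. The subcategory is therefore $\kappa$-filtered and cofinal, so its colimit is $f$.
\end{proof}

The small object argument for $\cj$, run for $\kappa$ steps, factors each $a\colon A\to B$ functorially as
\[
A\xrightarrow{\ \lambda_a\ }E(a)\xrightarrow{\ \rho_a\ }B,
\]
with $\lambda_a$ a trivial cofibration and $\rho_a$ a fibration (see \cite[2.1.14]{Ho}). For a morphism $(x,y)\colon a\to a'$ we have
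\[
E(x,y)\,\lambda_a=\lambda_{a'}\,x,\qquad \rho_{a'}\,E(x,y)=y\,\rho_a .
\]
The functor $E\colon\cm^{\to}\to\cm$ preserves $\kappa$-filtered colimits. Indeed, one step of the construction is a pushout of coproducts indexed by the sets $\cm^{\to}(j,a)$ with $j\in\cj$. The functors $\cm^{\to}(j,-)$ preserve $\kappa$-filtered colimits, and colimits commute with colimits.

\section{Trivial cofibrations}

A \emph{splitting} of $a\colon A\to B$ is a morphism $s\colon B\to E(a)$ such that
\[
sa=\lambda_a,\qquad \rho_a s=1_B .
\]
It exhibits $a$ as a retract of $\lambda_a$, so a morphism with a splitting is a trivial cofibration. Let $\cs$ be the category of pairs $(a,s)$ of a morphism and a splitting. A morphism $(a,s)\to(a',s')$ in $\cs$ is a morphism $(x,y)\colon a\to a'$ satisfying $s'y=E(x,y)s$.

\begin{lemma}\label{split}
\begin{itemize}
\item[(a)] The forgetful functor $\cs\to\cm^{\to}$ creates colimits.
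\item[(b)] Let $(a\colon A\to B,\,s)$ be in $\cs$ and let $k\colon B\to B'$ be a trivial cofibration. Then $ka$ has a splitting $s'$ for which $(1_A,k)\colon(a,s)\to(ka,s')$ is a morphism of $\cs$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $(a_d\colon A_d\to B_d,\,s_d)$ be a diagram in $\cs$. Let $a\colon A\to B$ be its colimit in $\cm^{\to}$, with coprojections $(x_d,y_d)$. The morphisms $E(x_d,y_d)s_d\colon B_d\to E(a)$ form a cocone, so there is a unique $s\colon B\to E(a)$ with $sy_d=E(x_d,y_d)s_d$ for all $d$. It is a splitting because
\[
sax_d=E(x_d,y_d)s_da_d=\lambda_ax_d,\qquad \rho_asy_d=y_d\rho_{a_d}s_d=y_d .
\]
A cocone in $\cs$ with vertex $(a',s')$ induces a unique $(x,y)\colon a\to a'$. This is a morphism of $\cs$, since $s'yy_d=E(xx_d,yy_d)s_d=E(x,y)sy_d$ for all $d$.

(b) The square
\[
\xymatrix@C=4pc{
B\ar[r]^-{E(1,k)s}\ar[d]_k & E(ka)\ar[d]^{\rho_{ka}}\\
B'\ar@{=}[r]\ar@{-->}[ur]^{s'} & B'
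}
\]
commutes, so it has a diagonal $s'$. Moreover $s'ka=E(1,k)\lambda_a=\lambda_{ka}$.
\end{proof}

\begin{theorem}\label{factorization}
Every morphism $f\colon X\to Y$ factors as $f=pt$, where $p$ is a fibration and $t$ is a trivial cofibration which is a $\kappa$-filtered colimit in $\cm^{\to}$ of compact trivial cofibrations.
\end{theorem}

\begin{proof}
Let $\cd$ be the category whose objects $d$ consist of a compact morphism $a_d\colon A_d\to B_d$, a splitting $s_d$ of it, and a morphism $(u_d,v_d)\colon a_d\to f$. Its morphisms are the morphisms of $\cs$ over $f$. This category is essentially small. By Lemma \ref{split}(a) it has $\kappa$-small colimits, so it is $\kappa$-filtered. Let $t$ be the colimit of the $a_d$. By Lemma \ref{split}(a) again, $t$ is a trivial cofibration.

\emph{The domain of $t$ is $X$.} The identity of an object $K$ has the splitting $\lambda_{1_K}$. By naturality of $\lambda$, every morphism $(x,ax)\colon 1_K\to a$ is compatible with this splitting and any splitting of $a$. Hence the functor
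\[
\cd\to(\cm_\kappa\downarrow X),\qquad d\mapsto(A_d,u_d),
\]
has a left adjoint, which sends $u\colon K\to X$ to $(u,fu)\colon 1_K\to f$. Right adjoints are cofinal, so the $u_d$ exhibit $X$ as the colimit of the $A_d$.

Let $Z$ be the colimit of the $B_d$, with coprojections $z_d$. The $v_d$ induce $p\colon Z\to Y$, and $f=pt$.

\emph{The morphism $p$ is a fibration.} Let $j\colon C\to C'$ be in $\cj$ and let $(\alpha,\beta)\colon j\to p$ be a lifting problem. Since $C$ is compact, $\alpha=z_d\alpha'$ for some $d$ and some $\alpha'\colon C\to B_d$. Form the pushout
\[
\xymatrix{
C\ar[r]^{\alpha'}\ar[d]_j & B_d\ar[d]^k\\
C'\ar[r]^{\beta'} & B'.
}
\]
Then $k$ is a compact trivial cofibration, and $v_d$ and $\beta$ induce $v'\colon B'\to Y$. By Lemma \ref{split}(b), the morphism $(u_d,v')\colon ka_d\to f$ underlies an object $d'$ of $\cd$ such that $(1,k)$ is a morphism $d\to d'$. Now $z_{d'}\beta'$ solves the lifting problem:
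\[
z_{d'}\beta'j=z_{d'}k\alpha'=z_d\alpha'=\alpha,\qquad pz_{d'}\beta'=v'\beta'=\beta.\qedhere
\]
\end{proof}

We obtain the following statement, which is \cite[Corollary 3.5]{RR}.

\begin{corollary}\label{cof-square}
If $i$ is a compact cofibration and $f$ is a weak equivalence, then every morphism $(u,v)\colon i\to f$ factors through a compact trivial cofibration.
\end{corollary}

\begin{proof}
Write $f=pt$ as in Theorem \ref{factorization}. Then $p$ is a trivial fibration, so there is an $l$ with $li=tu$ and $pl=v$. Since $i$ is compact, $(u,l)\colon i\to t$ factors through a compact trivial cofibration. Compose with $(1,p)\colon t\to f$.
\end{proof}

\section{Weak equivalences}

The first hypothesis of Lemma \ref{criterion} always holds. The argument is standard (cf.\ \cite[Section 7]{D}).

\begin{proposition}\label{closed}
A $\kappa$-filtered colimit of weak equivalences is a weak equivalence.
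\end{proposition}

\begin{proof}
Let $f$ be a $\kappa$-filtered colimit of weak equivalences $f_d$. Since $E$ preserves this colimit, $\rho_f$ is the colimit of the trivial fibrations $\rho_{f_d}$. A lifting problem from a member of $\ci$ to $\rho_f$ factors through some $\rho_{f_d}$ and can be solved there. So $\rho_f$ is a trivial fibration, and $f=\rho_f\lambda_f$ is a weak equivalence.
\end{proof}

We recall two notions. First, let $g\colon K\to L$ be a morphism between cofibrant objects and let $\cyl(K)$ be a cylinder object for $K$. The \emph{mapping cylinder} $M=\cyl(K)\sqcup_KL$ gives a factorization $g=qi$. Here $i$ is the composite of the cofibrations $K\to K\sqcup L\to M$. The morphism $q\colon M\to L$ is a retraction of the trivial cofibration $L\to M$, hence a weak equivalence.

Second, following \cite{RR}, a morphism $m\colon A\to B$ is a \emph{formal cofibration} if its pushout along any $A\to C$ with $C$ cofibrant is a homotopy pushout. If $A\to C$ is moreover a weak equivalence, then so is $B\to B\sqcup_AC$.

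\begin{theorem}\label{main}
If $\cm$ satisfies conditions {\rm(i)--(iii)} of the Introduction, then $\cw$ is $\kappa$-accessible.
\end{theorem}

\begin{proof}
By (i), every compact object is a retract of a member of $\ca$, and so is cofibrant. Let $g\colon K\to L$ be compact, let $f\colon X\to Y$ be a weak equivalence, and let $(u,v)\colon g\to f$. By Lemma \ref{criterion} and Proposition \ref{closed}, it suffices to factor $(u,v)$ through a compact weak equivalence.

By (i), $u$ factors through some $K_1\in\ca$. Replacing $g$ by its pushout along $K\to K_1$, we may assume that $K\in\ca$. By (ii), $g$ has a mapping cylinder factorization $K\xrightarrow{i}M\xrightarrow{q}L$ with $M$ compact.

Factor $M\to1$ as a cofibration $c\colon M\to T$ followed by a trivial fibration $T\to1$. The projections $X\times T\to X$ and $Y\times T\to Y$ are trivial fibrations, so $f\times1_T$ is a weak equivalence. Apply Corollary \ref{cof-square} to the morphism $i\to f\times1_T$ with components $(u,ci)\colon K\to X\times T$ and $(vq,c)\colon M\to Y\times T$. This gives the upper half of the diagram
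\[
\xymatrix@C=3pc{
K\ar[r]\ar[d]_i & K'\ar[r]\ar[d]^j & X\times T\ar[d]^{f\times1_T}\\
M\ar[r]^m\ar[d]_q & M'\ar[r]\ar[d]^{q'} & Y\times T\ar[d]^{\mathrm{pr}}\\
L\ar[r] & L'\ar[r] & Y,
}
\]
where $j$ is a compact trivial cofibration. Define $L'$ by making the lower left square a pushout. It is compact, and $v$ and $M'\to Y\times T\to Y$ induce $L'\to Y$.

The composite of $m$ with $M'\to Y\times T\to T$ is $c$, a cofibration between cofibrant objects. By (iii), $m$ is a formal cofibration. Since $q$ is a weak equivalence and $L$ is cofibrant, $q'$ is a weak equivalence. Projecting the top row to $X$, we see that $(u,v)$ factors through the compact weak equivalence $q'j\colon K'\to L'$.
\end{proof}

\section{Examples}

The motivating example of \cite{RR} and \cite{BS} follows at once.

\begin{corollary}
The weak equivalences of simplicial sets form a finitely accessible category.
\end{corollary}

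\begin{proof}
The standard model structure is $\aleph_0$-combinatorial and all objects are cofibrant. If $K$ is finite, so is the cylinder $K\times\Delta^1$. If $qi$ is a monomorphism, then so is $i$, and a cofibration with cofibrant domain is a formal cofibration \cite[A.2.4.4]{L}.
\end{proof}

In other examples, compact cylinder objects may be harder to find. A slightly longer argument shows that they are not needed. Its last step, in which a morphism is refactored before a weak equivalence is pushed out along it, is similar to the treatment of composites in \cite[Section 3]{BS}.

\begin{proposition}\label{no-cylinder}
Suppose that all compact objects of $\cm$ are cofibrant. If {\rm(iii)} holds, or if every compact object has a compact cylinder object, then $\cw$ is $\kappa$-accessible. In particular, {\rm(ii)} can be omitted from Theorem \ref{main}.
\end{proposition}

\begin{proof}
We first claim that every compact $g\colon K\to L$ is a composite
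\[
K\xrightarrow{\ i\ }M\xrightarrow{\ n\ }N\xrightarrow{\ \pi\ }L
\]
in which $M$ is compact, $i$ is a formal cofibration, $ni$ is a cofibration, and $q=\pi n$ is a weak equivalence. If there are compact cylinder objects, take the mapping cylinder and $n=1_M$.

If instead (iii) holds, factor $(g,1_L)\colon K\sqcup L\to L$ as a cofibration $(a,b)\colon K\sqcup L\to N$ followed by a trivial fibration $\pi$. Then $a$ is a cofibration and $b$ is a weak equivalence. By Corollary \ref{cof-square}, the square from $L\to K\sqcup L$ to $b$, with components $1_L$ and $(a,b)$, factors through a compact trivial cofibration $L_1\to M_1$. Its pushout along $L_1\to L$ is a compact trivial cofibration $\sigma\colon L\to M$. It comes with morphisms $i\colon K\to M_1\to M$ and $n\colon M\to N$ such that $ni=a$ and $n\sigma=b$. Since $\pi n\sigma=1_L$, the morphism $\pi n$ is a weak equivalence. By (iii), $i$ is a formal cofibration. This proves the claim.

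Now let $(u,v)\colon g\to f$, where $f\colon X\to Y$ is a weak equivalence. Factor $g$ as in the claim and write $f=pt$ as in Theorem \ref{factorization}. Since $ni$ is a cofibration and $p$ is a trivial fibration, there is an $l$ with $lni=tu$ and $pl=v\pi$. The morphism $(u,ln)\colon i\to t$ factors through a compact trivial cofibration $K'\to M'$, and hence so does $(u,vq)\colon i\to f$.

By the claim, $K\to K'$ factors as a formal cofibration $K\to K''$ followed by a weak equivalence, with $K''$ compact. Put $P=K''\sqcup_KM$, and factor the induced morphism $P\to M'$ in the same way as $P\to M''\to M'$. By the 2-out-of-3 property, $K''\to M''$ is a weak equivalence. Consider the pushout squares of compact objects
\[
\xymatrix{
K\ar[r]^i\ar[d] & M\ar[r]^q\ar[d] & L\ar[d]\\
K''\ar[r] & P\ar[r]\ar[d] & Q\ar[d]\\
& M''\ar[r] & L''.
}
\]
The upper left square and the upper rectangle are homotopy pushouts, because $K\to K''$ is a formal cofibration. As $q$ is a weak equivalence, so is $P\to Q$. As $P\to M''$ is a formal cofibration, $M''\to L''$ is a weak equivalence too.

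Finally, $v$ and $M''\to M'\to Y$ induce a morphism $L''=M''\sqcup_ML\to Y$. Together with $K''\to K'\to X$, it factors $(u,v)$ through the compact weak equivalence $K''\to M''\to L''$. Lemma \ref{criterion} and Proposition \ref{closed} complete the proof.
\end{proof}

\begin{corollary}
If every object of $\cm$ is cofibrant and the cofibrations are the monomorphisms, then $\cw$ is $\kappa$-accessible.
\end{corollary}

\begin{proof}
Condition (iii) holds for the same reason as for simplicial sets, so Proposition \ref{no-cylinder} applies.
\end{proof}

This covers every $\kappa$-combinatorial Cisinski model category, that is, every $\kappa$-combinatorial model structure on a Grothendieck topos whose cofibrations are the monomorphisms. The corresponding result in \cite[Section 5]{RR} assumes in addition a cylinder functor that preserves $\kappa$-presentable objects.

\end{document}
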